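\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\kn{\mathbin{\bigcirc\mkern-15mu\wedge}}

\title[Integral pinching of optimal order]{A sphere theorem under integral pinching of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact $n$-dimensional manifold, $n\geq 4$, with nonnegative scalar curvature is deformed by the Ricci flow to a quotient of the round $\SS^{n}$ if the $L^{n/2}$-norms of its Weyl and traceless Ricci tensors add up to less than $1/(15n)$ times its Yamabe invariant. The order $1/n$ is optimal for each of the two tensors. As $n\to\infty$, the constant for the Weyl tensor can be taken asymptotically equal to the one which the Bochner method gives for Einstein metrics. Both results follow from sphere theorems under spectral conditions, which we prove by means of a new monotone eigenvalue along the Ricci flow.
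\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C20, 53C24, 53E20}

\section{Introduction}

This paper deals with compact Riemannian manifolds whose curvature is close to constant in the $L^{n/2}$ sense. All manifolds are connected and without boundary. Recall that a family of metrics $g(t)$ is a {\em Ricci flow} if
$$
\partial_{t}g \,=\, -2\,Ric\,.
$$
We say that a metric $g$ on a compact manifold {\em becomes round} if the volume-normalized Ricci flow starting at $g$ exists for all time and converges smoothly to a metric of constant positive sectional curvature. The manifold is then diffeomorphic to a quotient of $\SS^{n}$. The fixed points of the normalized flow, up to diffeomorphisms, are the Ricci solitons, so a soliton which becomes round is already round.

Many {\em pointwise} conditions force a metric to become round. We mention the work of R. Hamilton~\cite{ham1}, G. Huisken~\cite{hui}, C. B\"ohm and B. Wilking~\cite{bw}, and S. Brendle and R. Schoen~\cite{bs}. Under {\em integral} conditions, sharp sphere theorems were obtained in dimension four by S.-Y. A. Chang, M. J. Gursky and P. Yang~\cite{cgy} and in dimension three by V. Bour and G. Carron~\cite{bc2}. In general dimension, E. Hebey and M. Vaugon~\cite{hv} proved convergence of the flow for Yamabe metrics which are $L^{p}$-pinched with $p>n/2$. E. Chen, G. Wei and R. Ye~\cite{cwy} reached the scale invariant exponent $p=n/2$, again for Yamabe metrics, with a small pinching constant depending on $n$. For related results on the flow see~\cite{gur, cc, cm}.

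Explicit $L^{n/2}$-pinching constants in higher dimensions have come from the Bochner method. This gives the vanishing of Betti numbers~\cite{bc1}, or rigidity when the metric satisfies an elliptic equation. In particular, G. Catino~\cite{cat} proved that a compact $L^{n/2}$-pinched shrinking Ricci soliton of dimension $4\leq n\leq 6$ is round (see~\cite{fx} for higher dimensions), and he improved the gap theorem of Hebey and Vaugon for the Weyl tensor of an Einstein metric. The constant in that gap theorem is of order $1/n$.

We will show that no equation is needed: a pinching condition of this same order makes an arbitrary metric of nonnegative scalar curvature become round.

We write $W$, $E$ and $R$ for the Weyl tensor, the traceless Ricci tensor and the scalar curvature. Norms are full tensor norms, so that $|W|^{2}=W_{ijkl}W_{ijkl}$ in an orthonormal frame, and $\Vert\cdot\Vert_{p}$ is the norm of $L^{p}(M,dV_{g})$. The Yamabe invariant $Y(M,[g])$ is the best constant in
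\begin{equation}\label{sobolev}
Y(M,[g])\,\Vert\varphi\Vert_{\frac{2n}{n-2}}^{2}\,\leq\,\int_{M}\Big(\frac{4(n-1)}{n-2}|\nabla\varphi|^{2}+R\,\varphi^{2}\Big)\,dV_{g}\,.
\end{equation}

\medskip

Our first result is the following.

\begin{teo}\label{teo-int}
Let $(M^{n},g)$, $n\geq4$, be a compact manifold with $R\geq0$ and
$$
\Vert W\Vert_{n/2}+\Vert E\Vert_{n/2}\,<\,\frac{n-2}{10\,n(n-1)}\,Y(M,[g])\,.
$$
Then $g$ becomes round. In particular, $M^{n}$ is diffeomorphic to a quotient of the round $\SS^{n}$.
\end{teo}

The constant is at least $1/(15n)$, and $g$ need not be a Yamabe metric. We point out two consequences. In the second one the constant does not depend on the dimension, and there is no lower bound on the volume $V(M)$.

\begin{cor}\label{cor}
Let $(M^{n},g)$, $n\geq 4$, be compact.
\begin{itemize}
\item[(i)] If $g$ is a shrinking Ricci soliton satisfying the pinching condition of Theorem~\ref{teo-int}, then $(M^{n},g)$ is isometric to a quotient of a round sphere.
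\item[(ii)] If $Ric\geq g$ and $\Vert W\Vert_{n/2}+\Vert E\Vert_{n/2}<\frac{1}{15}V(M)^{2/n}$, then $g$ becomes round.
\end{itemize}
\end{cor}

\begin{rem}\label{rem-order}
The order $1/n$ cannot be improved for either tensor (see Section~\ref{sec-high}). Indeed, there are product metrics with
\begin{align*}
E&=0\,, & \Vert W\Vert_{n/2}&=\sqrt{\tfrac{2}{(n-1)(n-2)}}\;Y(M,[g]) &&\text{on }\ \SS^{n/2}\times\SS^{n/2},\\
W&=0\,, & \Vert E\Vert_{n/2}&=\sqrt{\tfrac{1}{n(n-1)}}\;Y(M,[g]) &&\text{on }\ \SS^{n-1}\times\SS^{1}.
\end{align*}
The pinching conditions of~\cite{hui, hv, cwy} are stated for the trace-free part of the Riemann tensor, whose squared norm is $|W|^{2}+\frac{4}{n-2}|E|^{2}$. By the second example, a sphere theorem in that norm can only allow a Weyl tensor of relative size $O(n^{-3/2})$.
\end{rem}

Theorem~\ref{teo-int} is a special case of our main theorem, which involves no $L^{n/2}$-norm, no Sobolev constant and no sign condition on the curvature. A Schr\"odinger operator is called {\em positive} if its lowest eigenvalue is positive.

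\begin{teo}\label{teo-main}
Let $(M^{n},g)$, $n\geq4$, be a compact manifold on which the operator
$$
-2\Delta+R-5n\big(|W|+|E|\big)
$$
is positive. Then $g$ becomes round.
\end{teo}

The proofs in~\cite{hv, cwy} first use the flow to pass from integral to pointwise bounds, and this step is costly for the constants. We never take this step. Instead, we show that a small perturbation of the operator above has increasing lowest eigenvalue along the flow.

The starting point is the variation formula for the lowest eigenvalue of $-4\Delta+kR$, due to G. Perelman~\cite{per} for $k=1$ and to J.-F. Li~\cite{li} and X. Cao~\cite{cao} for $k>1$. The key observation is that the eigenfunction equation bounds from below the trace of the tensor $Ric+\nabla^{2}f$ appearing in that formula, and that this bound is enough to absorb the reaction terms in the evolution of $|W|$ and $|E|$. The idea of subtracting a multiple of the Weyl norm from the scalar curvature is borrowed from M. J. Gursky and C. LeBrun~\cite{gl}, and that of improving the pinching by a small power from Hamilton~\cite{ham1}.

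In high dimensions the method gives more than the right order. Let $C(n)$ be the smallest constant such that every algebraic Weyl tensor in dimension $n$ satisfies
\begin{equation}\label{cubic}
\mathcal{C}(W)\,:=\,2W_{ijkl}W_{ipkq}W_{pjql}+\frac{1}{2}W_{ijkl}W_{klpq}W_{pqij}\,\leq\,C(n)\,|W|^{3}\,.
\end{equation}
The proof of~\cite[Theorem 1.5]{cat} shows that, for $n\geq10$, a positive Einstein metric with $C(n)\Vert W\Vert_{n/2}<\frac{1}{n}Y(M,[g])$ is round. Asymptotically, nothing is lost in this constant when the Einstein equation is dropped.

\begin{teo}\label{teo-high}
For every $\varepsilon>0$ there is $n_{0}$ with the following property. If $(M^{n},g)$, $n\geq n_{0}$, is a compact manifold with $R\geq0$ and
$$
(1+\varepsilon)\,C(n)\,\Vert W\Vert_{n/2}+4\,\Vert E\Vert_{n/2}\,<\,\frac{1}{n}\,Y(M,[g])\,,
$$
then $g$ becomes round.
\end{teo}

\begin{rem}
B\"ohm and Wilking have announced (see~\cite{wil}) that in large even dimensions the Ricci flow preserves a pointwise condition which, in our normalization, reads $R\geq\sqrt{(n-1)(n-2)/2}\,|W|$. For $E=0$ the underlying algebraic inequality says that $C(n)$ is attained by $\SS^{n/2}\times\SS^{n/2}$. Granting this, the first example of Remark~\ref{rem-order} shows that the factor $1+\varepsilon$ cannot be replaced by any number smaller than one. None of our proofs uses this announcement. We do not determine the best constants in any fixed dimension. For $4\leq n\leq6$ those of Theorem~\ref{teo-int} are smaller than the ones obtained for solitons in~\cite{cat}.
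\end{rem}

\section{Algebraic preliminaries}

We work in orthonormal frames and sum over repeated indices. Our sign convention is $R_{ik}=R_{ijkj}$, so that
\begin{equation}\label{dec}
Rm\,=\,W+\frac{1}{n-2}E\kn g+\frac{R}{2n(n-1)}\,g\kn g\,,
\end{equation}
where $(A\kn B)_{ijkl}=A_{ik}B_{jl}-A_{il}B_{jk}-A_{jk}B_{il}+A_{jl}B_{ik}$. We will need two classical inequalities, due to M. Okumura~\cite{oku} and to Huisken~\cite[Lemma 3.4]{hui} respectively:
\begin{equation}\label{okuhui}
|E_{ij}E_{jk}E_{ki}|\,\leq\,\frac{n-2}{\sqrt{n(n-1)}}\,|E|^{3}\,,\qquad
|W_{ijkl}E_{ik}E_{jl}|\,\leq\,\sqrt{\frac{n-2}{2(n-1)}}\,|W||E|^{2}\,.
\end{equation}
We also need a bound for the constant in~\eqref{cubic} which is independent of the dimension.

\begin{lemma}\label{lem-C}
For every $n\geq4$ one has $C(n)\leq\sqrt{2}+\frac{1}{2}<2$.
\end{lemma}
\begin{proof}
The operator $(\mathcal{W}h)_{ik}=W_{ijkl}h_{jl}$ on the space of all two-tensors is self-adjoint and has Hilbert--Schmidt norm $|W|$. Moreover
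$$
\langle\mathcal{W}h,h\rangle\,=\,\frac{1}{2}W_{ijkl}\,(h_{ik}h_{jl}-h_{il}h_{jk})\,,
$$
and the tensor in parentheses has squared norm $2|h|^{4}-2|h^{T}h|^{2}\leq2|h|^{4}$. Thus the eigenvalues of $\mathcal{W}$ are at most $|W|/\sqrt{2}$ in absolute value, and
$$
W_{ijkl}W_{ipkq}W_{pjql}\,=\,\operatorname{tr}\mathcal{W}^{3}\,\leq\,\frac{1}{\sqrt{2}}|W|^{3}\,.
$$
Finally, $W_{ijkl}W_{klpq}W_{pqij}\leq|W|^{3}$ by the Cauchy--Schwarz inequality.
\end{proof}

In an evolving orthonormal frame, the curvature of a Ricci flow satisfies $\partial_{t}Rm=\Delta Rm+Q(Rm)$, where (see~\cite{bs})
$$
Q(Rm)_{ijkl}\,=\,R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}\,.
$$
The Ricci contraction of $Q(Rm)$ is $2R_{ijkl}R_{jl}$. By~\eqref{dec}, its trace-free part is
$$
2W_{ijkl}E_{jl}-\frac{4}{n-2}\Big(E_{ij}E_{jk}-\frac{1}{n}|E|^{2}g_{ik}\Big)+\frac{2(n-2)}{n(n-1)}R\,E_{ik}\,.
$$
The Weyl part of $Q(Rm)$ is the sum of $Q(W)$ and of the Weyl part of $\frac{1}{n-2}E\kn E$ (see~\cite[Section 2]{bw}), and $\langle Q(W),W\rangle=2\,\mathcal{C}(W)$. Setting $\Box:=\partial_{t}-\Delta$, we obtain the following well known identities (compare~\cite{hui}).

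\begin{lemma}\label{lem-evo}
Along a Ricci flow one has
\begin{align*}
\frac{1}{2}\Box|W|^{2}&=-|\nabla W|^{2}+2\,\mathcal{C}(W)+\frac{4}{n-2}W_{ijkl}E_{ik}E_{jl}\,,\\
\frac{1}{2}\Box|E|^{2}&=-|\nabla E|^{2}+2W_{ijkl}E_{ik}E_{jl}-\frac{4}{n-2}E_{ij}E_{jk}E_{ki}+\frac{2(n-2)}{n(n-1)}R|E|^{2}\,.
\end{align*}
\end{lemma}

\section{Proof of the main theorem}

Throughout this section, $g(t)$, $t\in[0,T)$, is the maximal Ricci flow on the compact manifold $M^{n}$ with $g(0)=g$.

We begin by replacing $a|W|+b|E|$, where $a,b>0$, with a smooth function which grows slightly faster than linearly in the curvature. Given constants $\eta,\delta\in(0,1)$, set
$$
w:=\sqrt{|W|^{2}+\eta^{2}}\,,\qquad z:=\sqrt{|E|^{2}+\eta^{2}}\,,\qquad L:=aw+bz\,,\qquad k:=1+\eta L^{\delta}\,,
$$
and
\begin{equation}\label{Phi}
u:=k\,a\,w\,,\qquad v:=k\,b\,z\,,\qquad \Phi:=u+v=L+\eta L^{1+\delta}\,.
\end{equation}
These are smooth positive functions on $M\times[0,T)$. At $t=0$ and for fixed $\delta$, the function $\Phi$ converges uniformly to $a|W|+b|E|$ as $\eta\to0$.

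\begin{lemma}\label{lem-Phi}
One has
$$
\Box\Phi\,\leq\,(1+\delta)\left(\frac{2(n-2)}{n(n-1)}|R|\,v+q(u,v)\right),
$$
where
$$
q(u,v):=\frac{2C(n)}{a}\,u^{2}+\frac{\sqrt{2}}{a}\,uv+\left(\frac{4}{b\sqrt{n(n-1)}}+\frac{2\sqrt{2}\,a}{b^{2}\sqrt{(n-1)(n-2)}}\right)v^{2}\,.
$$
\end{lemma}
\begin{proof}
We have $w\,\Box w=\frac{1}{2}\Box|W|^{2}+|\nabla w|^{2}$ and $|\nabla w|\leq|\nabla W|$, and likewise for $z$. Since $|W|\leq w$ and $|E|\leq z$, Lemma~\ref{lem-evo} together with~\eqref{cubic} and~\eqref{okuhui} gives
\begin{align*}
\Box w&\leq 2C(n)\,w^{2}+\frac{2\sqrt{2}}{\sqrt{(n-1)(n-2)}}\,z^{2}\,,\\
\Box z&\leq\frac{2(n-2)}{n(n-1)}|R|\,z+\sqrt{2}\,wz+\frac{4}{\sqrt{n(n-1)}}\,z^{2}\,.
\end{align*}
Hence
$$
\Box L\,\leq\,\frac{2(n-2)}{n(n-1)}|R|\,bz+q(aw,bz)\,,
$$
and the right-hand side is nonnegative. As a function of $L$, $\Phi$ is convex with $0<\Phi'\leq(1+\delta)k$, so $\Box\Phi\leq\Phi'\,\Box L$. The lemma follows, because $k\geq1$ implies $k\,q(aw,bz)\leq k^{2}q(aw,bz)=q(u,v)$.
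\end{proof}

Next we record the formula of~\cite{per, li, cao} for a general potential.

\begin{lemma}\label{lem-var}
Let $\gamma>0$ and let $P$ be a smooth function on $M\times[0,T)$. Let $\lambda(t)$ be the lowest eigenvalue of $-4\gamma\Delta+P$ at time $t$, and let $e^{-f/2}$ be the positive eigenfunction with $\int_{M}e^{-f}dV_{g}=1$. Then
\begin{equation}\label{EL}
P+\gamma\big(2\Delta f-|\nabla f|^{2}\big)\,=\,\lambda
\end{equation}
and
\begin{equation}\label{var}
\lambda'\,=\,\int_{M}\Big(\Box P+4\gamma\langle Ric,\nabla^{2}f\rangle+2\gamma|\nabla^{2}f|^{2}\Big)\,e^{-f}dV_{g}\,.
\end{equation}
\end{lemma}
\begin{proof}
The lowest eigenvalue is simple, so $\lambda$ and $f$ depend smoothly on $t$. Equation~\eqref{EL} is the eigenfunction equation. Put $h:=\Box f$. Along the Ricci flow,
$$
\Box\Delta f=\Delta h+2\langle Ric,\nabla^{2}f\rangle\,,\qquad
\Box|\nabla f|^{2}=2\langle\nabla f,\nabla h\rangle-2|\nabla^{2}f|^{2}\,.
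$$
Applying $\Box$ to~\eqref{EL} we get
$$
\lambda'\,=\,\Box P+4\gamma\langle Ric,\nabla^{2}f\rangle+2\gamma|\nabla^{2}f|^{2}+2\gamma\big(\Delta h-\langle\nabla f,\nabla h\rangle\big)\,.
$$
The last term equals $2\gamma\,e^{f}\operatorname{div}(e^{-f}\nabla h)$, so integration against $e^{-f}dV_{g}$ gives~\eqref{var}.
\end{proof}

The superlinear term in $\Phi$ leads to the following criterion.

\begin{prop}\label{prop-conv}
Fix $\gamma,a,b,\eta,\delta$ and let $\lambda(t)$ be the lowest eigenvalue of $-4\gamma\Delta+R-\Phi$. Suppose that $\lambda(0)>0$ and that there is $c>0$ such that $\lambda'\geq c\lambda^{2}$ whenever $\lambda>0$. Then $g$ becomes round.
\end{prop}
\begin{proof}
The assumptions imply that $\lambda>0$ on $[0,T)$ and that $T\leq1/(c\lambda(0))<\infty$. In particular, at every time and for every smooth function $\varphi$,
\begin{equation}\label{super}
\eta\int_{M}\big(a|W|+b|E|\big)^{1+\delta}\varphi^{2}\,dV_{g}\,\leq\,\int_{M}\big(4\gamma|\nabla\varphi|^{2}+R\,\varphi^{2}\big)\,dV_{g}\,.
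\end{equation}
Since $T$ is finite, the curvature is unbounded. Choose points $p_{i}$ and times $t_{i}\to T$ with
$$
K_{i}:=|Rm|(p_{i},t_{i})=\max_{M\times[0,t_{i}]}|Rm|\,\longrightarrow\,\infty\,,
$$
and let $g_{i}:=K_{i}\,g(t_{i})$. By Perelman's no local collapsing theorem~\cite[Section 4]{per} and Hamilton's compactness theorem~\cite{ham2}, a subsequence of $(M,g_{i},p_{i})$ converges smoothly to a complete pointed manifold $(M_{\infty},g_{\infty},p_{\infty})$ with $|Rm|(p_{\infty})=1$. The limit has nonnegative scalar curvature, because $\min_{M}R$ is nondecreasing along the flow.

In terms of $g_{i}$, inequality~\eqref{super} holds with $\eta K_{i}^{\delta}$ in place of $\eta$. We apply it to a fixed function $\varphi\in C^{\infty}_{c}(M_{\infty})$, transplanted to $M$. The right-hand side stays bounded while $K_{i}^{\delta}\to\infty$. Hence $W=0$ and $E=0$ on $M_{\infty}$. By Schur's lemma $g_{\infty}$ has constant sectional curvature, which must be positive. So $M_{\infty}$ is compact and the convergence is global.

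It follows that $g(t_{i})$ has $R>0$ for large $i$, and that $\max_{M}(|W|+|E|)/R\to0$ along the times $t_{i}$. By Huisken's theorem~\cite{hui}, a metric with $R>0$ for which this ratio is smaller than a dimensional constant becomes round. Thus $g(t_{i})$, and therefore $g$, becomes round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-main}]
Take $\gamma=\frac{1}{2}$ and $a=b=5n$, and write $s:=\frac{1}{n-1}\leq\frac{1}{3}$. We have
$$
\frac{4}{5\sqrt{n(n-1)}}+\frac{2\sqrt{2}}{5\sqrt{(n-1)(n-2)}}\,\leq\,\frac{4+2\sqrt{3}}{5}\,s\,<\,\frac{3}{2}\,s\,,
$$
so Lemma~\ref{lem-C} gives
$$
n\,q(u,v)\,\leq\,\frac{4}{5}u^{2}+\frac{\sqrt{2}}{5}uv+\frac{3}{2}s\,v^{2}\,.
$$
From Lemma~\ref{lem-Phi} and the inequality $2(1+\delta)(1-s)|R|v\leq R^{2}+(1+\delta)^{2}(1-s)^{2}v^{2}$ we obtain
$$
n\,\Box\Phi\,\leq\,R^{2}+(1+\delta)^{2}\left(\frac{4}{5}u^{2}+\frac{\sqrt{2}}{5}uv+\Big(1-\frac{s}{2}+s^{2}\Big)v^{2}\right).
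$$
The three coefficients inside the large parentheses are smaller than one. We may therefore fix $\delta=\delta(n)>0$ so small that, for every $\eta$,
\begin{equation}\label{boxPhi}
n\,\Box\Phi\,\leq\,R^{2}+(u+v)^{2}\,=\,R^{2}+\Phi^{2}\,.
\end{equation}
By the hypothesis of the theorem, we may then fix $\eta>0$ so small that the lowest eigenvalue $\lambda(t)$ of $-2\Delta+R-\Phi$ is positive at $t=0$.

We apply Lemma~\ref{lem-var} with $P=R-\Phi$. Equation~\eqref{EL} reads
$$
R+\Delta f\,=\,\Phi+\lambda+\frac{1}{2}|\nabla f|^{2}\,\geq\,\Phi+\lambda\,.
$$
Recall that $\Box R=2|Ric|^{2}$. Whenever $\lambda>0$, formulas~\eqref{var} and~\eqref{boxPhi} give
\begin{align*}
\lambda'&=\int_{M}\Big(|Ric|^{2}+|Ric+\nabla^{2}f|^{2}-\Box\Phi\Big)\,e^{-f}dV_{g}\\
&\geq\frac{1}{n}\int_{M}\Big(R^{2}+(R+\Delta f)^{2}-R^{2}-\Phi^{2}\Big)\,e^{-f}dV_{g}\\
&\geq\frac{1}{n}\int_{M}\Big((\Phi+\lambda)^{2}-\Phi^{2}\Big)\,e^{-f}dV_{g}\;\geq\;\frac{\lambda^{2}}{n}\,.
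\end{align*}
The conclusion follows from Proposition~\ref{prop-conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-int}]
Let $\varphi\not\equiv0$. Using in turn $R\geq0$ with~\eqref{sobolev}, the pinching condition, and H\"older's inequality, we find
\begin{align*}
\int_{M}\big(2|\nabla\varphi|^{2}+R\,\varphi^{2}\big)\,dV_{g}&\geq\frac{n-2}{2(n-1)}\,Y(M,[g])\,\Vert\varphi\Vert^{2}_{\frac{2n}{n-2}}\\
&>5n\big(\Vert W\Vert_{n/2}+\Vert E\Vert_{n/2}\big)\Vert\varphi\Vert^{2}_{\frac{2n}{n-2}}\;\geq\;5n\int_{M}\big(|W|+|E|\big)\varphi^{2}\,dV_{g}\,.
\end{align*}
Hence Theorem~\ref{teo-main} applies.
\end{proof}

\begin{rem}
The same computation shows that the assumption $R\geq0$ can be dropped if one adds $\frac{1}{5n}\Vert R_{-}\Vert_{n/2}$ to the left-hand side of the pinching condition, where $R_{-}=\max(-R,0)$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor}]
A compact shrinking soliton has $R>0$ (see~\cite{ivey}), and the normalized flow changes it only by diffeomorphisms. This proves (i). If $Ric\geq g$, then $R\geq n$, and the Sobolev inequality of S. Ilias~\cite{ili} gives $Y(M,[g])\geq n\,V(M)^{2/n}$. Since $\frac{n-2}{10(n-1)}\geq\frac{1}{15}$, statement (ii) follows from Theorem~\ref{teo-int}.
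\end{proof}

\section{High dimensional manifolds}\label{sec-high}

In this section we prove Remark~\ref{rem-order} and Theorem~\ref{teo-high}. We start with the examples. Let $n=p+m$ with $p,m\geq2$ and $|p-m|\leq1$, and give $\SS^{p}\times\SS^{m}$ the product metric with $Ric=g$. Then $R=n$ and
\begin{equation}\label{Wprod}
|W|^{2}\,=\,|Rm|^{2}-\frac{2R^{2}}{n(n-1)}\,=\,\frac{2p}{p-1}+\frac{2m}{m-1}-\frac{2n}{n-1}\,=\,2+O(n^{-1})\,.
\end{equation}
For $p=m$ this equals $\frac{2n^{2}}{(n-1)(n-2)}$. An Einstein metric is a Yamabe metric~\cite{oba}, so $Y(M,[g])=R\,V(M)^{2/n}$, and the first line of Remark~\ref{rem-order} follows. On $\SS^{n-1}\times\SS^{1}$ we have $W=0$ and $|E|=R/\sqrt{n(n-1)}$, and the product metric is a Yamabe metric when the circle is short~\cite{sch}. This gives the second line.

The first example also bounds $C(n)$ from below. Its Weyl tensor is parallel and its Ricci flow is $(1-2t)g$, so Lemma~\ref{lem-evo} yields $\mathcal{C}(W)=|W|^{2}$ at $t=0$. By~\eqref{Wprod},
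\begin{equation}\label{Clow}
C(n)\,\geq\,\frac{1}{|W|}\,=\,\frac{1}{\sqrt{2}}-O(n^{-1})\,.
\end{equation}

To prove Theorem~\ref{teo-high} we use Perelman's coefficient $\gamma=1$. So far we have kept only the trace of $Ric+\nabla^{2}f$. The next estimate, which concerns a fixed metric, exploits its trace-free part as well.

\begin{prop}\label{prop-key}
Let $(M^{n},g)$ be compact with $R\geq0$, let $f$ be a smooth function and set $U:=R+2\Delta f-|\nabla f|^{2}$. Let $N$ be a continuous function with $0\leq N\leq U$. If $0<\mu\leq\frac{n}{4}$ and $\kappa:=\frac{1}{n}\big(\mu^{2}+\frac{7}{2}\mu\big)\leq\frac{1}{2}$, then
$$
\int_{M}\Big(n|Ric+\nabla^{2}f|^{2}+2\mu|E|^{2}-R\,(U-N)\Big)\,e^{-f}dV_{g}\,\geq\,\Big(1-\kappa-\frac{1}{\mu}\Big)\int_{M}UN\,e^{-f}dV_{g}\,.
$$
\end{prop}
\begin{proof}
All the integrals in this proof are taken over $M$ with respect to $e^{-f}dV_{g}$. Put $x:=|\nabla f|^{2}$ and $y:=\Delta f-|\nabla f|^{2}$, and let $Z$ be the trace-free part of $Ric+\nabla^{2}f$. Then
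\begin{equation}\label{xy}
R=U-2y-x\,,\qquad R+\Delta f=U-y\,,\qquad n|Ric+\nabla^{2}f|^{2}=n|Z|^{2}+(U-y)^{2}\,.
\end{equation}
The integrated Bochner formula for the $f$-Laplacian, applied to $f$ itself, gives
\begin{align*}
\int y^{2}&=\int\Big(|\nabla^{2}f|^{2}+(Ric+\nabla^{2}f)(\nabla f,\nabla f)\Big)\\
&\leq\int\Big(|Z-E|^{2}+\frac{(x+y)^{2}}{n}+|Z|\,x+\frac{(U-y)x}{n}\Big)\,.
\end{align*}
We multiply by $\mu$ and use $\mu|Z-E|^{2}\leq\frac{n}{2}|Z|^{2}+2\mu|E|^{2}$ and $\mu|Z|x\leq\frac{n}{2}|Z|^{2}+\frac{\mu^{2}}{2n}x^{2}$. This yields
$$
\int\mu y^{2}\,\leq\,\int\Big(n|Z|^{2}+2\mu|E|^{2}+\frac{\mu^{2}}{2n}x^{2}+\frac{\mu}{n}\big(x^{2}+xy+y^{2}+Ux\big)\Big)\,.
$$
Since $R\geq0$, we have $0\leq x\leq U-2y$. Therefore $x^{2}\leq Ux-2xy\leq Ux+\frac{1}{2}x^{2}+2y^{2}$, so that
$$
x^{2}\leq2\,(Ux+2y^{2})\,,\qquad x^{2}+xy+y^{2}+Ux\,\leq\,\frac{5}{4}x^{2}+2y^{2}+Ux\,\leq\,\frac{7}{2}\,(Ux+2y^{2})\,.
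$$
We conclude that
\begin{equation}\label{Zest}
\int\big(n|Z|^{2}+2\mu|E|^{2}\big)\,\geq\,\int\Big(\mu y^{2}-\kappa\,(Ux+2y^{2})\Big)\,.
\end{equation}
On the other hand, \eqref{xy} and $x\leq U-2y$ give the pointwise relations
\begin{align*}
(U-y)^{2}-R\,(U-N)&=y^{2}+N(U-2y)+x\,(U-N)\,,\\
Ux&\leq N(U-2y)+x\,(U-N)\,.
\end{align*}
Combining them with~\eqref{Zest}, we see that the left-hand side in the statement is at least
$$
\int\Big((\mu+1-2\kappa)\,y^{2}+(1-\kappa)\big(N(U-2y)+x(U-N)\big)\Big)\,\geq\,\int\Big(\mu y^{2}+(1-\kappa)N(U-2y)\Big)\,.
$$
It remains to note that $2(1-\kappa)Ny\leq\mu y^{2}+N^{2}/\mu\leq\mu y^{2}+UN/\mu$.
\end{proof}

We can now prove the spectral form of Theorem~\ref{teo-high}.

\begin{teo}\label{teo-highspec}
There is a universal constant $n_{1}$ with the following property. Let $(M^{n},g)$, $n\geq n_{1}$, be a compact manifold with $R\geq0$ on which the operator
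$$
-4\Delta+R-\big(1+3n^{-1/3}\big)\,n\,C(n)\,|W|-3n\,|E|
$$
is positive. Then $g$ becomes round.
\end{teo}
\begin{proof}
Take $\gamma=1$, $a=(1+3n^{-1/3})\,n\,C(n)$, $b=3n$ and $\mu=n^{1/3}$. For large $n$ this value of $\mu$ is admissible in Proposition~\ref{prop-key}, and
$$
\theta\,:=\,1-\kappa-\frac{1}{\mu}\,=\,1-2n^{-1/3}-\frac{7}{2}\,n^{-2/3}\,>\,0\,.
$$
With the notation of Lemma~\ref{lem-Phi}, we have
$$
\frac{n}{2}\,q(u,v)+\frac{2\mu}{b^{2}}\,v^{2}\,=\,c_{1}u^{2}+c_{2}\,uv+c_{3}\,\frac{v^{2}}{n}\,,
$$
where
$$
c_{1}=\frac{1}{1+3n^{-1/3}}\,,\qquad c_{2}=\frac{c_{1}}{\sqrt{2}\,C(n)}\,,\qquad c_{3}=\frac{2n}{3\sqrt{n(n-1)}}+\frac{\sqrt{2}\,a}{9\sqrt{(n-1)(n-2)}}+\frac{2\mu}{9n}\,.
$$
By~\eqref{Clow}, both $c_{1}$ and $c_{2}$ are at most $1-3n^{-1/3}+O(n^{-2/3})$. By Lemma~\ref{lem-C}, $\limsup_{n\to\infty}c_{3}\leq\frac{2}{3}+\frac{2\sqrt{2}}{9}<1$. Hence there is $n_{1}$ such that $c_{1},c_{2},c_{3}<\theta$ for all $n\geq n_{1}$. For such $n$, fix $\delta>0$ so small that
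\begin{equation}\label{delta}
(1+\delta)\max\{c_{1},c_{2},c_{3}\}\leq\theta\,,\qquad(1+\delta)\,\frac{n-2}{n-1}\leq\frac{n-1}{n}\,.
\end{equation}
Then fix $\eta>0$ so small that the lowest eigenvalue $\lambda(t)$ of $-4\Delta+R-\Phi$ is positive at $t=0$.

The condition $R\geq0$ is preserved by the flow. Since $|E|\leq v/b$, Lemma~\ref{lem-Phi} and~\eqref{delta} give
\begin{equation}\label{boxPhi2}
\frac{n}{2}\,\Box\Phi+2\mu|E|^{2}\,\leq\,\frac{n-1}{n}\,R\,v+\theta\Big(u^{2}+uv+\frac{v^{2}}{n}\Big)\,.
\end{equation}
Consider a time at which $\lambda>0$, and let $f$ be as in Lemma~\ref{lem-var} with $P=R-\Phi$. By~\eqref{EL} and~\eqref{Phi}, the function $U$ of Proposition~\ref{prop-key} is $U=u+v+\lambda$. We choose $N:=u+\frac{1}{n}v+\lambda$, so that $0\leq N\leq U$ and
$$
U-N=\frac{n-1}{n}\,v\,,\qquad UN\,\geq\,u^{2}+uv+\frac{v^{2}}{n}+\lambda^{2}\,.
$$
From~\eqref{var}, \eqref{boxPhi2} and Proposition~\ref{prop-key} we obtain
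\begin{align*}
\frac{n}{2}\,\lambda'&=\int_{M}\Big(n|Ric+\nabla^{2}f|^{2}-\frac{n}{2}\,\Box\Phi\Big)\,e^{-f}dV_{g}\\
&\geq\int_{M}\Big(n|Ric+\nabla^{2}f|^{2}+2\mu|E|^{2}-R\,(U-N)-\theta\,(UN-\lambda^{2})\Big)\,e^{-f}dV_{g}\;\geq\;\theta\lambda^{2}\,.
\end{align*}
Proposition~\ref{prop-conv} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-high}]
Since $R\geq0$, inequality~\eqref{sobolev} implies
$$
\int_{M}\big(4|\nabla\varphi|^{2}+R\,\varphi^{2}\big)\,dV_{g}\,\geq\,\frac{n-2}{n-1}\,Y(M,[g])\,\Vert\varphi\Vert^{2}_{\frac{2n}{n-2}}\,.
$$
By H\"older's inequality, the operator in Theorem~\ref{teo-highspec} is therefore positive as soon as
$$
\frac{n-1}{n-2}\Big(\big(1+3n^{-1/3}\big)\,C(n)\,\Vert W\Vert_{n/2}+3\,\Vert E\Vert_{n/2}\Big)\,<\,\frac{1}{n}\,Y(M,[g])\,.
$$
If $n$ is large enough in terms of $\varepsilon$, this follows from the pinching condition of Theorem~\ref{teo-high}.
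\end{proof}

\end{document}
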